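\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\quot}[1]{\overline{#1}}
\newcommand{\row}[1]{\underline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pat}[3]{(#1 \mid #2 \mid #3)}
\newcommand{\sm}{\smallsetminus}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{CASE}[thm]{Case}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\title{Large Cayley graphs with bounded\\ commutator subgroup are hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

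\begin{document}
\maketitle

\begin{abstract}
We prove that, for each~$k$, only finitely many connected Cayley graphs on finite groups~$G$ with $|[G,G]| \le k$ can fail to have a hamiltonian cycle. Nothing is assumed about the structure of $[G,G]$, the parity of~$|G|$, or the generating set.
\end{abstract}

\section{Introduction}

A long-standing conjecture asserts that all finite, connected Cayley graphs with at least three vertices are hamiltonian (see the surveys \cite{CurranGallian,WitteGallian}). This is easy for abelian groups, and a line of work going back to 1983 seeks to extend it to groups with a small commutator subgroup. Its main results are the following.

\begin{thm} \label{Known}
Let $G$ be a finite group with $|G| \ge 3$. Every connected Cayley graph on~$G$ has a hamiltonian cycle if any of the following hold:
\begin{enumerate}
\item $[G,G]$ is cyclic of prime-power order \textup(Maru\v si\v c \cite{Marusic}, Durnberger \cite{Durnberger1,Durnberger2}, Keating--Witte \cite{KeatingWitte}\textup),
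\item $[G,G]$ is cyclic and $G$ is nilpotent \textup(Ghaderpour--Morris \cite{GhaderpourMorris}\textup),
\item $[G,G]$ is cyclic of order $p^\mu q^\nu$, with $p,q$ prime, and $|G|$ is odd \textup(Morris \cite{MorrisPQ}\textup),
\item $[G,G]$ has order $2p$, with $p$ an odd prime \textup(Morris \cite{Morris2p}\textup).
\end{enumerate}
\end{thm}

In all four cases $[G,G]$ is cyclic, as the standard method for lifting a hamiltonian cycle from $G/[G,G]$ requires. Even then, groups of even order are difficult. Maru\v si\v c asked in 1985 for the case where $|[G,G]|$ is a product of two distinct primes \cite[Problem~1.2]{Morris2p}, and this appears to be still open.

We show that no restriction on the structure of $[G,G]$, or on the parity of~$|G|$, is needed once $G$ is large compared with $[G,G]$.

\begin{thm} \label{MAIN}
For every positive integer~$k$, there is an integer $n(k)$ with the following property. If $G$ is a finite group with $|[G,G]| \le k$ and $|G| \ge n(k)$, then every connected Cayley graph on~$G$ has a hamiltonian cycle.
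\end{thm}

\begin{rem}
The commutator subgroup may be noncyclic, or even nonsolvable. On the other hand, the proof uses compactness and does not give an explicit value of~$n(k)$. Thus, for each pair of primes, it solves Maru\v si\v c's problem up to finitely many possible exceptions, but it does not rule those exceptions out.
\end{rem}

In the first consequence of the theorem, we do not need to know that the Cayley graphs on~$H$ are hamiltonian, and the generators need not respect the product decomposition.

\begin{cor} \label{Product}
Let $H$ be any finite group. If $A$ is a sufficiently large finite abelian group, then every connected Cayley graph on $H \times A$, or on any semidirect product $H \rtimes A$, has a hamiltonian cycle.
\end{cor}

The theorem also applies to two other measures of how close a group is to being abelian.

\begin{cor} \label{BFC}
Fix~$k$, and let $G$ be a sufficiently large finite group. If the center of~$G$ has index at most~$k$, or, more generally, if each conjugacy class has at most $k$~elements, then every connected Cayley graph on~$G$ has a hamiltonian cycle.
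\end{cor}

For comparison, hamiltonian cycles are now known in Cayley graphs whose order is a product of four distinct primes \cite{LMM}, and in large Cayley graphs of order~$n$ and valency at least $n^{1-c}$, for some absolute constant $c>0$ \cite{BDMP}. Arbitrary connected vertex-transitive graphs are known to have cycles of linear length \cite{MaZhao} (see also \cite{LiMethuku}).

We do not try to lift a hamiltonian cycle. Instead, we start with a $2$-factor that has a bounded number of cycles, and merge them inside a bounded part of the graph. The main step is to construct a local alteration that reconnects three neighboring strands of the $2$-factor, but may permute the other strands in an unknown way. Repeating it a suitable number of times cancels the unknown permutation (Proposition~\ref{Slide}).

Section~\ref{PrelimSect} contains preliminaries. The alterations are constructed in Section~\ref{AlterSect} and applied to finite graphs in Section~\ref{MergeSect}. Theorem~\ref{MAIN} is proved in Section~\ref{ProofSect}, except for one case that is left to Section~\ref{DihedralSect}.

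\section{Preliminaries} \label{PrelimSect}

\subsection{Definitions and notation}

\begin{defn}
If $S$ generates a group~$G$, then $\Cay(G;S)$ denotes the simple graph on~$G$ in which $g$ is joined to~$gs$ for all $g \in G$ and all nontrivial $s \in S$. The group acts on this graph by left multiplication. A \emph{$2$-factor} of a graph is a spanning subgraph in which each vertex has valency~$2$.
\end{defn}

\begin{notation} \
\begin{itemize}
\item The identity element is~$e$, the commutator subgroup of~$G$ is~$G'$, and bars denote images in $\quot G = G/G'$.
\item The walk that starts at~$e$ and has steps $s_1,\ldots,s_m$ is written $(s_1,\ldots,s_m)$. An entry $s^{\pm i}$ stands for $i$ consecutive steps~$s^{\pm1}$.
\item Maps are composed from right to left.
\end{itemize}
\end{notation}

\subsection{The Factor Group Lemma and switching}

The usual lifting method will only be needed in Section~\ref{DihedralSect}.

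\begin{lem}[Factor Group Lemma {\cite[\S2.2]{WitteGallian}}] \label{FGL}
Let $N$ be a cyclic, normal subgroup of a finite group $G = \gen S$. If $\Cay(G/N;S)$ has a hamiltonian cycle $(s_1,\ldots,s_m)$ with $\gen{s_1\cdots s_m} = N$, then $\Cay(G;S)$ has a hamiltonian cycle.
\end{lem}

\begin{defn}
Let $F$ be a $2$-factor, and let $W$ be a cycle whose edges are alternately in~$F$ and not in~$F$. To \emph{switch}~$W$ is to replace $F$ with the symmetric difference of $F$ and~$W$. If $W$ is a $4$-cycle whose two edges in~$F$ lie on different cycles of~$F$, then switching~$W$ merges these two cycles.
\end{defn}

The following sign argument goes back to Rankin \cite{Rankin}.

\begin{lem} \label{Parity}
Suppose
\begin{itemize}
\item $F$ is a $2$-factor of a finite graph, with an orientation on each of its cycles,
\item $W$ is an alternating cycle of length~$4\ell$, and
\item the edges of~$F$ on~$W$ all point the same way around~$W$.
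\end{itemize}
Then switching~$W$ changes the parity of the number of cycles.
\end{lem}

\begin{proof}
List the vertices of~$W$ in order as $p_1,q_1,\ldots,p_{2\ell},q_{2\ell}$, where $p_i \to q_i$ is in~$F$. Switching replaces these edges with the edges $p_{i+1} \to q_i$ (subscripts modulo~$2\ell$). So the permutation that sends each vertex to its successor is multiplied by a $2\ell$-cycle, which is odd.
\end{proof}

\begin{lem} \label{Gray}
If $\{s_1,\ldots,s_m\}$ is a minimal generating set of a finite abelian group, and $m \ge 2$, then its Cayley graph has a hamiltonian cycle that begins with $(s_1,\ldots,s_m)$.
\end{lem}

\begin{proof}
Let $A_j = \gen{s_1,\ldots,s_j}$. Suppose $C$ is a hamiltonian cycle on~$A_j$ that begins with $(s_1,\ldots,s_j)$. (For $j = 1$, take $C = (s_1^{|s_1|})$, regarded as a pair of parallel edges if $|s_1| = 2$.) The cycles $Cs_{j+1}^i$, for $0 \le i < |A_{j+1}:A_j|$, partition~$A_{j+1}$, and there are at least two of them. Merge each with the next by switching a $4$-cycle, never using the same edge twice. For the first switch, use the edge of~$C$ that leaves $s_1\cdots s_j$. The resulting hamiltonian cycle on~$A_{j+1}$ begins with $(s_1,\ldots,s_{j+1})$.
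\end{proof}

\subsection{Group theoretic preliminaries}

\begin{lem} \label{SmallT}
If $G = \gen S$ and $|G'| \le k$, then there is a subset~$T$ of~$S$ with $|T| \le 2k$ and $\gen{T}' = G'$.
\end{lem}

\begin{proof}
Let $T \subseteq S$. If $\gen{T,s_1,s_2}' = \gen{T}'$ for all $s_1,s_2 \in S$, then $\gen{T}'$ is normalized by~$S$ and contains each $[s_1,s_2]$, so it is~$G'$. Otherwise, adding at most two elements to~$T$ enlarges $\gen{T}'$. Starting from $T = \emptyset$, this can happen at most $k$ times.
\end{proof}

\begin{lem} \label{NotTwo}
If $N = \gen{g} N'$, then $|N : \gen g| \ne 2$.
\end{lem}

\begin{proof}
A subgroup of index~$2$ contains~$N'$.
\end{proof}

The next lemma is an instance of the compactness of the space of marked groups (cf.\ \cite[\S2]{ChampetierGuirardel}).

\begin{lem} \label{Limit}
Suppose $H_1,H_2,\ldots$ are groups, such that
\begin{itemize}
\item each $H_n$ has a chosen generating $d$-tuple,
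\item $|H_n'| \le k$ for all~$n$, and
\item $|H_n| \to \infty$ \textup(infinite groups are allowed\textup).
\end{itemize}
After passing to a subsequence, there are an infinite group~$\Gamma$ with $|\Gamma'| \le k$, a generating $d$-tuple of~$\Gamma$, and homomorphisms $\psi_n \colon \Gamma \to H_n$ that take this tuple to the chosen ones. Moreover, on each finite subset of~$\Gamma$, the map $\psi_n$ is injective for all large~$n$.
\end{lem}

\begin{proof}
By a diagonal argument, we may assume that each word in the free group of rank~$d$ is either trivial in~$H_n$ for all large~$n$, or nontrivial in~$H_n$ for all large~$n$. The words of the first kind form a normal subgroup; let $\Gamma$ be the quotient. Among any $k+1$ products of commutators, some two agree in infinitely many~$H_n$, and hence in~$\Gamma$. So $|\Gamma'| \le k$. Being an extension of a finite group by a finitely generated abelian group, $\Gamma$ is finitely presented. Its defining relations therefore hold in~$H_n$ for all large~$n$, which gives~$\psi_n$. The injectivity follows from the construction, and $\Gamma$ is infinite because $|H_n| \to \infty$.
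\end{proof}

\subsection{Proofs of Corollaries \ref{Product} and \ref{BFC}}

\begin{proof}[\bf Proof of Corollary~\ref{Product}]
The commutator subgroup is contained in~$H$, so Theorem~\ref{MAIN} applies with $k = |H|$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{BFC}]
If each conjugacy class of~$G$ has at most $k$~elements, then $|G'|$ is bounded by a function of~$k$ \cite{Wiegold}. So Theorem~\ref{MAIN} applies.
\end{proof}

\section{Local alterations in an infinite Cayley graph} \label{AlterSect}

The following assumption is in effect in this section and the next.

\begin{assump} \label{GammaAssump} \
\begin{enumerate}
\item The group $\Gamma$ is generated by $\{a\} \cup T$, where $T$ is finite, nonempty, and disjoint from~$\gen a$.
\item $\Gamma'$ is finite, and $a$ has infinite order.
\item \label{GammaAssump-extreme} If $t \in T \cap \Gamma' a^i$, then $|i| \le 1$.
\end{enumerate}
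\end{assump}

Each generator has finitely many conjugates, so the center of~$\Gamma$ has finite index.

\begin{notation} \
\begin{itemize}
\item Fix a positive power~$z$ of~$a$ that is central in~$\Gamma$.
\item Let $L = \Gamma' \gen a$. This is a normal subgroup of~$\Gamma$, and $L/\gen z$ is finite.
\item The \emph{rows} are the cosets $\row v = v \gen a$, and $\Omega$ is the set of rows. Each row is a two-way infinite path in $\Cay(\Gamma; \{a\} \cup T)$. We direct its edges from $v$ to~$va$, and say that it runs from its \emph{left end} to its \emph{right end}.
\item The edges $\{v,vt\}$ with $t \in T$ are \emph{chords}. Each chord joins two different rows.
\item The \emph{row graph}~$\Lambda$ is the simple graph on~$\Omega$ in which two rows are joined if there is a chord between them.
\item Edges of~$\Lambda$ are \emph{adjacent} if they have exactly one vertex in common. For adjacent edges $f = \{x,y\}$ and $g = \{y,u\}$, let
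\[ \sigma_{f,g} \colon \Omega \sm f \to \Omega \sm g \]
be the bijection that sends $u$ to~$x$ and fixes the other rows. Thus $\sigma_{g,f} = \sigma_{f,g}^{-1}$.
\end{itemize}
\end{notation}

The graph~$\Lambda$ is connected, $\Gamma$ acts transitively on its vertices, and $z$ acts trivially. Every neighbor of~$\row v$ has the form $\row{va^it^{\pm1}}$, where $i$ can be taken bounded because $z$ is central. Hence $\Lambda$ has finite valency, and its balls grow at most polynomially, as do those of~$\Gamma$.

\begin{defn}
The rows form a $2$-factor. An \emph{alteration} deletes finitely many of its edges and inserts finitely many chords, in such a way that the result is a $2$-factor with no finite component. The new components pair off the ends of the rows, and this pairing is the \emph{pattern} of the alteration.

For edges $f,g$ of~$\Lambda$ and a bijection $\pi \colon \Omega \sm f \to \Omega \sm g$, let $\pat f\pi g$ be the pairing in which
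\begin{itemize}
\item the left ends of the two rows in~$f$ are paired,
\item the right ends of the two rows in~$g$ are paired, and
\item for $x \notin f$, the left end of~$x$ is paired with the right end of~$\pi(x)$.
\end{itemize}
It is \emph{realizable} if it is the pattern of an alteration. In that case, $\pi$ moves only finitely many rows.
\end{defn}

Patterns multiply in the same way as Brauer diagrams \cite{Brauer}.

\begin{lem} \label{Concat}
If $\pat f\pi g$ and $\pat{f'}{\pi'}{g'}$ are realizable, and $g$ is adjacent to~$f'$, then their \emph{concatenation} $\pat{f}{\pi' \sigma_{g,f'} \pi}{g'}$ is realizable.
\end{lem}

\begin{proof}
Translate the second alteration by a large power of~$z$, so that it lies to the right of the first on every row, and perform both. Write $g = \{x,y\}$ and $f' = \{y,u\}$. The path that leaves the first alteration along~$u$ turns back along~$y$, turns again, and enters the second alteration along~$x$. The other rows pass directly from one alteration to the other. So there is no finite component, and the pattern is as stated.
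\end{proof}

If $a$ is central, then switching a $4$-cycle $v, va, vat, vt$ realizes $\pat f\id f$, where $f = \{\row v,\row{vt}\}$. In general there are no $4$-cycles, and the following lemma provides a substitute.

\begin{lem} \label{Lens}
For every edge~$f$ of~$\Lambda$, there exist $l \in L$ and~$\pi$, such that $\pat{lf}\pi f$ is realizable.
\end{lem}

\begin{proof}
Let $\tau \colon L \to \ZZ$ be the homomorphism with kernel~$\Gamma'$ and $\tau(a) = 1$. Since $L$ is normal, we may replace $f$ with a translate. So assume $f = \{\row e, \row t\}$, where $t \in T \cup T^{-1}$, and $\tau(t) \le 0$ if $t \in L$. Define a set~$V$, a permutation~$\beta$ of~$V$, and a number~$\delta$ as follows.
\begin{itemize}
\item If $t \in L$, let $V = L$, $\beta(v) = vt$, and $\delta = -\tau(t)$.
\item If $t \notin L$, let $V = L \cup Lt$ and $\delta = 0$. For $v \in L$, let $\beta$ interchange $v$ and~$vt$, and put $\tau(vt) = \tau(v)$.
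\end{itemize}
Assumption~\ref{GammaAssump}(\ref{GammaAssump-extreme}) gives $\delta \in \{0,1\}$. In both cases, $V$ is a union of finitely many rows, $\beta$ commutes with multiplication by~$z$, and each $\{v,\beta(v)\}$ is an $L$-translate of the chord $\{e,t\}$. Also, since $tat^{-1} \in \Gamma' a$, we have
\[ \tau(va) = \tau(v) + 1 \quad \text{and} \quad \tau\bigl(\beta(v)\bigr) = \tau(v) - \delta \qquad \text{for all $v \in V$.} \]

Let $c$ be the permutation $c(v) = \beta(v) a^{-1}$ of~$V$, and define
\[ u_{-2} = \beta^{-1}(e), \qquad u_{-1} = e, \qquad u_{i+2} = c(u_i). \]
Then $u_0 a = e$ and $u_1 a = t$. The difference $\tau(u_i) - \tau(u_{i+1})$ is~$\delta$ for even~$i$, and is~$1$ for odd~$i$. Since $u_{-2} \ne u_{-1}$ and $c$ is injective, it follows that the $u_i$ are distinct.

The set~$V$ has finitely many $\gen z$-orbits, so some power~$c^n$, with $n \ge 1$, preserves each of them. It lowers~$\tau$ by a constant, so it is multiplication by a single power of~$z$, and therefore commutes with~$\beta$. Hence $\beta(u_{2n-2}) = u_{2n-1}$. We may thus let $j$ be the least nonnegative integer with
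\[ \beta(u_j) = u_{j+1}. \]
Now
\begin{itemize}
\item delete the edges $u_i \to u_i a$ for $0 \le i \le j+1$,
\item insert the directed chords $u_i \to \beta(u_i) = u_{i+2}a$ for $0 \le i \le j-1$, and
\item insert the two undirected chords $\{e,t\}$ and $\{u_j,u_{j+1}\}$.
\end{itemize}
Every vertex again has valency~$2$. (A chord inserted twice would form a component of length~$2$. We will see that there is no finite component.) Omit the two undirected chords for the moment. What remains is a digraph in which all in-degrees and out-degrees are~$1$, except that $e$ and~$t$ are sources, and $u_j$ and~$u_{j+1}$ are sinks.

The path from~$e$ follows its row to the right end, because $\tau(u_i) \le -1$ for $i \ge 0$. So does the path from~$t$. Indeed, $\tau(u_i) \ge \tau(t)$ is only possible if $\delta = 1$ and $i = 0$, and $u_0 = a^{-1}$ is not on the row of~$t$. Similarly, the paths that end at $u_j$ and~$u_{j+1}$ follow their rows from the left ends. This is because $\tau(u_i)$ is nonincreasing in~$i$, and $u_j$ and~$u_{j+1}$ are on different rows.

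Finally, consider a directed walk that has just used the chord $u_i \to \beta(u_i)$, where $i < j$. Suppose it continues along the row of~$\beta(u_i)$ until it reaches some~$u_m$ with $0 \le m \le j+1$. Then
\[ \tau(u_m) \ge \tau\bigl(\beta(u_i)\bigr) = \tau(u_{i+2}) + 1 \ge \tau(u_{i+1}), \]
so $m \le i+1$. If $m = i+1$, then equality holds throughout, so $u_{i+1} = \beta(u_i)$, contrary to the minimality of~$j$. Also $m \ne i$, since $u_i$ and $\beta(u_i)$ are on different rows. Therefore $m < i$. So there are no directed cycles, and every component, other than the four paths above, runs from a left end to a right end.

After the undirected chords are restored, we have an alteration whose pattern has the form $\pat{\{\row{u_j},\row{u_{j+1}}\}}{\pi}{f}$. The edge $\{\row{u_j},\row{u_{j+1}}\}$ is an $L$-translate of~$f$.
\end{proof}

We have no control over $l$ or~$\pi$ in Lemma~\ref{Lens}, but both can be eliminated by repetition.

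\begin{prop} \label{Slide}
If $f$ and~$g$ are adjacent edges of~$\Lambda$, then $\pat{f}{\sigma_{f,g}}{g}$ is realizable.
\end{prop}

\begin{proof}
Let $f_1 = f$ and $f_2 = g$, and let $l_i \in L$ be provided by Lemma~\ref{Lens} for~$f_i$. For $\varepsilon = (l,i)$ in the finite set $E = \bigl( L/\gen z \bigr) \times \{1,2\}$, put
\[ f_\varepsilon = l f_i \qquad \text{and} \qquad \kappa\varepsilon = (l\,l_i, i). \]
Then $\kappa$ is a permutation of~$E$. By translation, a pattern of the form $\pat{f_{\kappa\varepsilon}}{\pi_\varepsilon}{f_\varepsilon}$ is realizable for every~$\varepsilon$.

Let $d(\varepsilon)$ be the number of $\varepsilon' \in E$ for which $f_{\varepsilon'}$ is adjacent to~$f_\varepsilon$. The action of~$L$ shows that $d(l,i)$ depends only on~$i$, so $d(\kappa\varepsilon) = d(\varepsilon)$. Define a digraph on~$E$, with loops allowed, by drawing an arc $\varepsilon \to \varepsilon'$ when $f_\varepsilon$ is adjacent to~$f_{\kappa\varepsilon'}$. The out-degree of~$\varepsilon$ is $d(\varepsilon)$, and its in-degree is $d(\kappa\varepsilon)$. Since these are equal, every arc lies on a directed cycle.

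There is an arc from $(e,2)$ to $\kappa^{-1}(e,1)$, because $g$ is adjacent to~$f$. Hence there is a directed path (possibly of length~$0$) from $\kappa^{-1}(e,1)$ to $(e,2)$. Concatenating the patterns attached to its vertices gives a realizable pattern $\pat f\pi g$.

Since $g$ is adjacent to~$f$, this pattern can be concatenated with itself. From $n$~copies, we obtain
\[ \pat{f}{(\pi\sigma_{g,f})^{n-1}\pi}{g} = \pat{f}{(\pi\sigma_{g,f})^{n}\sigma_{f,g}}{g}. \]
The permutation $\pi\sigma_{g,f}$ of $\Omega \sm g$ has finite support, so we may take $n$ to be its order.
\end{proof}

These alterations will merge three cycles at a time. To obtain others, we slide an edge around~$\Lambda$, in the spirit of Wilson's work on graph puzzles \cite{Wilson}. This requires a connectivity property.

\begin{lem} \label{NoCut}
If $\Lambda$ has valency at least~$3$, then it has no cut vertex.
\end{lem}

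\begin{proof}
Otherwise, every vertex is a cut vertex. Consider paths $x_0,x_1,\ldots,x_n$ from a fixed vertex~$x_0$, in which each interior vertex~$x_i$ separates $x_{i-1}$ from~$x_{i+1}$. Such a path is the unique shortest path between its endpoints, and it can always be extended. If it has only one extension, then the new edge is a bridge, so there are at least two extensions at the next step. Hence the number of these paths at least doubles every two steps. This contradicts the polynomial growth of~$\Lambda$.
\end{proof}

When $\Lambda$ is bipartite, we call the two classes of its bipartition the \emph{sides}.

\begin{cor} \label{Patterns}
Let $f$ be an edge of~$\Lambda$.
\begin{enumerate}
\item \label{Patterns-id} If $a$ is central, or $\Lambda$ is not bipartite, then $\pat f\id f$ is realizable.
\item \label{Patterns-odd} Assume $\Lambda$ is bipartite, with valency at least~$3$. If $\pi$ is a product of an odd number of transpositions, each interchanging two rows of $\Omega \sm f$ on the same side, then $\pat f\pi f$ is realizable.
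\end{enumerate}
\end{cor}

\begin{proof}
A \emph{route} of length~$n$ is a sequence $P = (f_0,\ldots,f_n)$ of edges of~$\Lambda$, in which consecutive terms are adjacent. Let $\sigma_P = \sigma_{f_{n-1},f_n} \cdots \sigma_{f_0,f_1}$. If $n$ is odd, then $\pat{f_0}{\sigma_P}{f_n}$ is realizable: apply Proposition~\ref{Slide} to the pairs $(f_0,f_1), (f_2,f_3), \ldots$, and concatenate.

Say that a permutation of $\Omega \sm f$ is \emph{admissible at~$f$} if it is~$\sigma_P$ for some route of odd length from $f$ to~$f$. It suffices to show that the permutations in the statement are admissible. We use three observations.
\begin{itemize}
\item[(a)] A product of an odd number of permutations that are admissible at~$f$ is admissible at~$f$.
\item[(b)] If $\pi$ is admissible at~$f$, and $P$ is any route from $f$ to~$g$, then $\sigma_P \pi \sigma_P^{-1}$ is admissible at~$g$.
\item[(c)] Suppose $P$ starts at $\{x_0,x_1\}$ and goes once around a cycle $x_0,x_1,\ldots,x_{n-1}$. Then $\sigma_P$ shifts the list $x_2,\ldots,x_{n-1}$ cyclically by two places, and fixes all rows off the cycle.
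\end{itemize}

(\ref{Patterns-id}) We have already dealt with central~$a$. If $\Lambda$ has a cycle of odd length~$n$, then going around it $n-2$ times is a route of odd length. By~(c), the identity is therefore admissible at an edge of this cycle. By~(b), it is admissible at every edge.

(\ref{Patterns-odd}) Write $u \sim_f v$ if $u = v$ or the transposition $(u\ v)$ is admissible at~$f$. This is an equivalence relation on $\Omega \sm f$, by (a) and the identity $(u\ w) = (u\ v)(v\ w)(u\ v)$. Call a connected subgraph~$\Delta$ of~$\Lambda$ \emph{flexible} if it has an edge~$g$, such that $u \sim_g v$ for all vertices $u,v$ of $\Delta \sm g$ on the same side. The maps~$\sigma_P$ preserve sides, so (b) implies that this then holds for every edge~$g$ of~$\Delta$.

Let $C$ be an induced cycle, and let $C^+$ be the subgraph formed by all edges that meet~$C$. We claim that $C^+$ is flexible. Let $u$ be a vertex off~$C$ with a neighbor~$y$ on~$C$, and let $x$ and~$v$ be the neighbors of~$y$ on~$C$. The route
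\[ \{x,y\},\ \{y,u\},\ \{y,v\},\ \{x,y\} \]
shows that $(u\ v)$ is admissible at $\{x,y\}$. Conjugate it by routes along~$C$. From (b) and~(c), we see that, for each edge~$g$ of~$C$, the vertex~$u$ is $\sim_g$-equivalent to every vertex of $C \sm g$ on its side. Since $C$ is induced and the valency is at least~$3$, there are such vertices~$u$ on both sides. This proves the claim.

Suppose two flexible subgraphs both contain an edge~$g$ and all edges adjacent to~$g$. Then they share a vertex outside~$g$ on each side, so their union is flexible. By Lemma~\ref{NoCut}, any two adjacent edges lie on a cycle, and a cycle that is not induced splits into two shorter cycles with a common edge. So any two edges of~$\Lambda$ are linked by a sequence of induced cycles, each sharing an edge with the next. It follows that every finite subgraph of~$\Lambda$ is contained in a flexible one. Hence each transposition in the statement is admissible at~$f$, and (a) completes the proof.
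\end{proof}

\section{Merging cycles in a finite graph} \label{MergeSect}

\begin{defn}
Let $F$ be a $2$-factor of a finite graph~$X$, and let $B$ be a finite subset of~$\Gamma$. A \emph{copy} of~$B$ in $(X,F)$ is an injection $\varphi$ from~$B$ to the vertex set of~$X$ that takes the chords inside~$B$ to edges of~$X$, and the row edges inside~$B$ to edges of~$F$.
\end{defn}

Suppose $B$ consists of one segment from each of finitely many rows, and that an alteration only touches interior vertices of these segments. Then a copy of~$B$ allows us to perform the alteration on~$F$. The result is a $2$-factor of~$X$ in which the ends of the segments are reconnected according to the pattern, and no cycle is created inside the segments.

\begin{prop} \label{Merge}
Every finite subset~$U$ of~$\Gamma$ is contained in a finite set~$B$ with the following property. Suppose
\begin{itemize}
\item $F$ is a $2$-factor of a finite graph~$X$, and has $\nu$ cycles,
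\item $\varphi$ is a copy of~$B$ in $(X,F)$, and
\item every cycle of~$F$ meets $\varphi(U)$.
\end{itemize}
Then $X$ has a hamiltonian cycle in each of the following situations:
\begin{enumerate}
\item \label{Merge-easy} $a$ is central, or $\Lambda$ is not bipartite.
\item \label{Merge-odd} $\Lambda$ is bipartite, with valency at least~$3$, and $\nu$ is odd.
\item \label{Merge-twisted} $\Lambda$ is bipartite, with valency at least~$3$, and $\nu \ne 2$. In addition, $F$ can be oriented so that $\varphi$ preserves the direction of the row edges, and each cycle of~$F$ contains the images of two elements of~$U$ whose rows are on opposite sides.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite, connected subgraph~$R$ of~$\Lambda$ that contains all rows meeting~$U$. If $\Lambda$ has valency at least~$3$, then Lemma~\ref{NoCut} lets us take $R$ to be a union of cycles. There are only finitely many realizable patterns $\pat f\pi g$ in which $f$ and~$g$ are edges of~$R$ and $\pi$ fixes the rows outside~$R$. Fix an alteration for each of them. Let $B$ consist of one segment from each row that is in~$R$ or is touched by one of these alterations. Make the segments long enough that $U \subseteq B$, and that any sequence of at most~$|U|$ of the alterations can be placed in their interiors, from left to right, by translating by powers of~$z$.

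Color each row of~$R$ with the cycle that contains the image of the right endpoint of its segment. Every cycle occurs as a color. When an alteration merges some cycles, their colors are merged, so this remains true, and we can continue farther to the right. If $\nu > 1$, then $R$ has an edge $f = \{x,y\}$ whose ends have different colors.

(\ref{Merge-easy}) The pattern $\pat f\id f$ is realizable by Corollary~\ref{Patterns}(\ref{Patterns-id}), and merges the cycles of $x$ and~$y$. Repeat this until one cycle remains.

In the other two parts, we compute the effect of $\pat f\pi f$ by treating $\pat f\id f$ and the transpositions in~$\pi$ as separate, formal operations. A transposition $(u\ v)$ cuts the segments of $u$ and~$v$, and joins the left part of each to the right part of the other. If they lie on different cycles, it merges these cycles. If they lie on one cycle that traverses them in opposite directions, it reverses a portion of that cycle, and the result is still one cycle.

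(\ref{Merge-odd}) Suppose $\nu \ge 3$, and let $u$ be a row of~$R$ whose color differs from those of $x$ and~$y$. Interchanging $x$ and~$y$ if necessary, assume $u$ is on the side of~$x$. Let $v \ne x$ be a neighbor of~$y$ in~$R$, and let $g = \{y,v\}$. If $v$ has the color of~$u$, then $x,y,v$ have three different colors, and the pattern $\pat{f}{\sigma_{f,g}}{g}$ of Proposition~\ref{Slide} merges their three cycles. Otherwise, use the pattern $\pat{f}{(u\ v)}{f}$ of Corollary~\ref{Patterns}(\ref{Patterns-odd}), in which each of the two operations merges two cycles. Either way, $\nu$ decreases by~$2$. Repeat this until $\nu = 1$.

(\ref{Merge-twisted}) By (\ref{Merge-odd}), we may assume $\nu$ is even, so $\nu \ge 4$. Number the cycles $C_1,\ldots,C_\nu$, so that $x$ has color~$C_1$ and $y$ has color~$C_2$. For $2 \le i \le \nu$, choose a row~$x_i$ of color~$C_i$ on the side of~$x$. For $i \in \{1,3\}$, choose a row~$y_i$ of color~$C_i$ on the side of~$y$. None of these rows is in~$f$.

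The transpositions $(x_2\ x_3), \ldots, (x_2\ x_\nu)$ merge $C_2,\ldots,C_\nu$ into one cycle, preserving their orientations. Then $\pat f\id f$ merges the reverse of this cycle with~$C_1$. The resulting cycle traverses $y_1$ and~$y_3$ in opposite directions, so it is still one cycle after $(y_1\ y_3)$ is applied. We have used $\nu - 1$ transpositions, which is an odd number. So Corollary~\ref{Patterns}(\ref{Patterns-odd}) realizes the combined effect with a single alteration.
\end{proof}

\begin{defn}
We say that $(\Gamma,a,T)$ is \emph{exceptional} if $a$ is not central and $\Lambda$ is bipartite with valency at most~$2$.
\end{defn}

To apply Proposition~\ref{Merge} to a Cayley graph, we first reduce the number of cycles by using $4$-cycles in the abelianization.

\begin{prop} \label{Apply}
Assume $(\Gamma,a,T)$ is not exceptional, and let $B$ be provided by Proposition~\ref{Merge} for $U = \Gamma' \cup \Gamma' T$. Let $X = \Cay(G;S)$ be a finite, connected Cayley graph. Assume that each $t \in T$ is assigned an element of~$S$, also denoted~$t$, and that
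\begin{enumerate}
\item $F$ is an oriented $2$-factor of~$X$ that is the full lift of an oriented $2$-factor~$\quot F$ of $\Cay(\quot G;S)$,
\item the cycles of~$\quot F$ are permuted transitively by~$\gen{\quot T}$, and have length greater than $2|B| + 16|T|$,
\item $\varphi$ is a copy of~$B$ in $(X,F)$ that preserves the direction of the row edges, with $\varphi(\Gamma') = G'$ and $\varphi(\Gamma' t) = G't$ for $t \in T$, and
\item \label{Apply-two} if $\quot F$ is a single cycle, then the number of cycles of~$F$ is not~$2$.
\end{enumerate}
Then $X$ has a hamiltonian cycle.
\end{prop}

Here edges in the quotient retain their labels, so each of them has a well-defined lift to~$X$.

\begin{proof}
\emph{Case 1. Assume $\quot F$ is a single cycle.} Every cycle of~$F$ covers~$\quot F$, so it meets both $G'$ and~$G't$, for any $t \in T$. If $\Lambda$ is bipartite, then $\Gamma'$ preserves its sides, so the rows that meet~$\Gamma'$ are on one side, and those that meet $\Gamma' t$ are on the other. Therefore part (\ref{Merge-easy}) or~(\ref{Merge-twisted}) of Proposition~\ref{Merge} applies.

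\medskip
\emph{Case 2. Assume $\quot F$ has more than one cycle.} Join two distinct cycles of~$\quot F$ if one is the translate of the other by an element of~$\quot T$. This defines a connected graph of valency at most~$2|T|$. Let $C_0$ be the cycle through~$\quot e$, and choose $t_0 \in T$ with $C_0 \quot{t_0} \ne C_0$. Take a spanning tree that contains the edge $\{C_0, C_0\quot{t_0}\}$.

For an edge $\{C, C\quot t\}$ of the tree, every edge $\{q,q'\}$ of~$C$ gives an alternating $4$-cycle $q, q', q'\quot t, q\quot t$, because $\quot G$ is abelian. Choose one such $4$-cycle for each edge of the tree, so that they are pairwise vertex-disjoint and avoid the image of $\varphi(B)$ in~$\quot G$. This can be done greedily: at each step, at most $|B| + 8|T|$ vertices of $C \cup C\quot t$ are forbidden, and each excludes two candidates.

Let $Q$ be the $4$-cycle chosen for $\{C_0, C_0\quot{t_0}\}$, and switch all of the others. This leaves two cycles $D_1$ and~$D_2$, which contain $\quot e$ and~$\quot{t_0}$, respectively. Orient them so that their edges on~$Q$ point the same way around~$Q$. Let $F_0$ be the full lift of $D_1 \cup D_2$ to~$X$. Let $W$ be one cycle of the lift of~$Q$, and obtain $F_1$ from~$F_0$ by switching~$W$. By Lemma~\ref{Parity}, either $F_0$ or~$F_1$ has an odd number of cycles.

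Deleting the edges of~$Q$ from $D_1$ and~$D_2$ leaves two paths. Every cycle of $F_0$ or~$F_1$ contains a lift of one of these paths, so it meets $G' \cup G't_0 \subseteq \varphi(U)$. Nothing has been changed on $\varphi(B)$, so $\varphi$ is a copy of~$B$ in both $(X,F_0)$ and $(X,F_1)$. Hence part (\ref{Merge-easy}) or~(\ref{Merge-odd}) of Proposition~\ref{Merge} applies to one of them.
\end{proof}

\section{Proof of Theorem \ref{MAIN}} \label{ProofSect}

Suppose the theorem is false for some~$k$.

\begin{assump}
For each~$n$, we have a finite group~$G_n$ with generating set~$S_n$, such that:
\begin{enumerate}
\item $|G_n'| \le k$, and $3 \le |G_n| \to \infty$.
\item $X_n = \Cay(G_n;S_n)$ has no hamiltonian cycle. (In particular, $|S_n| \ge 2$.)
\item $S_n$ is a minimal generating set. (Deleting a generator cannot create a hamiltonian cycle.)
\end{enumerate}
\end{assump}

We obtain a contradiction by finding a hamiltonian cycle in~$X_n$ for some large~$n$. After passing to a subsequence, either $|S_n|$ is constant or $|S_n| \to \infty$.

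\begin{notation} \label{BoundedNotation}
When $|S_n|$ is constant, apply Lemma~\ref{Limit} to the groups~$G_n$, with their generating sets~$S_n$, to obtain $\Gamma$ and $\psi_n \colon \Gamma \to G_n$. The quotient of $\Gamma/\Gamma'$ by its torsion subgroup is~$\ZZ^r$, for some $r \ge 1$. Let $a$ be a generator whose image in~$\ZZ^r$ has the greatest Euclidean length, and let $T$ consist of the other generators.

Then $a$ has infinite order, and Assumption~\ref{GammaAssump}(\ref{GammaAssump-extreme}) holds. The minimality of~$S_n$ implies that no element of~$T$ is $e$ or~$a^{\pm1}$, so $T \cap \gen a = \emptyset$. Thus Assumption~\ref{GammaAssump} is satisfied. We use the same letters for the generators of~$\Gamma$ and their images in~$G_n$.
\end{notation}

\begin{rem}
There are three cases:
\begin{itemize}
\item $|S_n|$ is constant.
\begin{itemize}
\item[(\ref{Bounded})] $(\Gamma,a,T)$ is not exceptional.
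\item[(\ref{Exceptional})] $(\Gamma,a,T)$ is exceptional.
\end{itemize}
\item $|S_n| \to \infty$. (\ref{Unbounded})
\end{itemize}
\end{rem}

\begin{CASE} \label{Bounded}
Assume $|S_n|$ is constant and $(\Gamma,a,T)$ is not exceptional.
\end{CASE}

\begin{proof}
We verify the hypotheses of Proposition~\ref{Apply} for $G = G_n$, with $n$ large. Let $F$ consist of the edges $g \to ga$. Since $\psi_n$ is surjective, it maps $\Gamma'$ onto~$G'$. Once it is injective on~$B$, its restriction is a copy of~$B$ with the required properties.

The cycles of~$\quot F$ are the cosets of~$\gen{\quot a}$, which are permuted transitively by~$\gen{\quot T}$. For any fixed~$m$, the map~$\psi_n$ is eventually injective on $\Gamma'\{e,a,\ldots,a^m\}$, so their length~$|\quot a|$ tends to infinity. If $\quot F$ is a single cycle, then $G = \gen a G'$. In that case, the number $|G : \gen a|$ of cycles of~$F$ is not~$2$, by Lemma~\ref{NotTwo}.
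\end{proof}

\begin{CASE} \label{Exceptional}
Assume $|S_n|$ is constant and $(\Gamma,a,T)$ is exceptional.
\end{CASE}

\begin{proof}
See Section~\ref{DihedralSect}.
\end{proof}

\begin{CASE} \label{Unbounded}
Assume $|S_n| \to \infty$.
\end{CASE}

\begin{proof}
There may be no generator of large order, so the role of~$a$ will be played by a long sequence of different generators.

By Lemma~\ref{SmallT}, for large~$n$ we may choose $T_n \subseteq S_n$ with exactly $2k+1$ elements, such that $N_n = \gen{T_n}$ has commutator subgroup~$G_n'$. Then $N_n$ is normal in~$G_n$, and $S_n \sm T_n$ is a minimal generating set of the abelian group $G_n/N_n$. Each element of~$T_n$ has at most $k$ conjugates, so conjugation by elements of~$G_n$ induces at most $k^{2k+1}$ automorphisms of~$N_n$. Hence there are an automorphism~$\theta_n$ of~$N_n$ and $2r_n$ elements~$s$ of $S_n \sm T_n$, with $r_n \to \infty$, such that
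\[ s x s^{-1} = \theta_n(x) \qquad \text{for all $x \in N_n$.} \]
Call these generators \emph{special}.

Let $H_n = N_n \rtimes \gen a$, where $a$ has infinite order and $axa^{-1} = \theta_n(x)$. Since $\theta_n$ acts trivially on $N_n/G_n'$, we have $H_n' = G_n'$. Apply Lemma~\ref{Limit} to the groups~$H_n$, with generators $\{a\} \cup T_n$. This gives $\Gamma = \gen{a,T}$ and $\psi_n \colon \Gamma \to H_n$. The map $\Gamma \to H_n/N_n \cong \ZZ$ sends $a$ to~$1$ and $T$ to~$0$, and the elements of~$T$ are nontrivial. So Assumption~\ref{GammaAssump} holds. The rows~$\row t$, for $t \in T$, are distinct, because their images in~$H_n$ are distinct. Thus $\Lambda$ has valency at least~$3$, and $(\Gamma,a,T)$ is not exceptional. Let $B$ be as in Proposition~\ref{Apply}.

Fix a large~$n$, and omit it from the notation. Lemma~\ref{Gray} provides a hamiltonian cycle in $\Cay(G/N; S \sm T)$ in which the $2r$ special generators are consecutive steps. After translating it, we may assume that the midpoint of this subpath is the identity coset. Let $F$ be the full lift of the cycle to~$X$. It contains a path
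\[ w_{-r} \to \cdots \to w_0 = e \to \cdots \to w_r \]
whose steps are special and whose vertices are in distinct cosets of~$N$. For $x \in N$, we have $w_i x w_i^{-1} = \theta^i(x)$. Define
\[ \eta(xa^i) = x w_i \qquad \text{for $x \in N$ and $|i| \le r$.} \]
This map is injective. It takes the directed $a$-edges to directed edges of~$F$, because $F$ is invariant under~$N$. Also, for $t \in T$,
\[ \eta(xa^i t) = \eta\bigl( x\,\theta^i(t)\,a^i \bigr) = x\,\theta^i(t)\,w_i = \eta(xa^i)\,t. \]
Since $n$ is large, $\psi$ is injective on~$B$, and $\psi(B)$ is in the domain of~$\eta$. So $\varphi = \eta\psi$ is a copy of~$B$ with the properties required in Proposition~\ref{Apply}.

Every cycle of~$\quot F$ meets $\quot N = \gen{\quot T}$, so this group permutes the cycles transitively. Their length is at least $|G:N| > 2r$, which is as large as we wish. Finally, let $g \in N$ be the product of the steps of the hamiltonian cycle in $G/N$, starting at the identity coset. Then $F$ has $|N : \gen g|$ cycles. If $\quot F$ is a single cycle, then $N = \gen g G' = \gen g N'$, so this number is not~$2$, by Lemma~\ref{NotTwo}. Therefore Proposition~\ref{Apply} applies.
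\end{proof}

\section{Proof of Case \ref{Exceptional}} \label{DihedralSect}

We use Notation~\ref{BoundedNotation}, and assume that $a$ is not central and that $\Lambda$ is bipartite with valency at most~$2$.

\begin{lem} \label{Dihedral}
The graph $\Lambda$ is a cycle of even length $2\ell \ge 4$, and:
\begin{enumerate}
\item $a^2$ is central, $\Gamma/\gen{a^2} = \Aut \Lambda$, and $a$ acts as a reflection.
\item $\Gamma'$ is cyclic, and acts as the group of rotations through an even number of steps.
\item $L$ is the subgroup of index~$2$ that preserves the sides of~$\Lambda$.
\item $\Gamma = \gen{a,t}$ for each $t \in T$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of the action on~$\Lambda$ is a normal subgroup contained in the stabilizer~$\gen a$ of~$\row e$. Since $\gen a \cap \Gamma'$ is trivial, this kernel is central. So $a$ acts nontrivially. Therefore $\Lambda$ is a cycle or a two-way infinite path, $a$ is the reflection that fixes~$\row e$, and the kernel is~$\gen{a^2}$.

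The group $\Gamma/\gen{a^2}$ is vertex-transitive and contains this reflection, so it is the whole dihedral group $\Aut \Lambda$. Hence $\Gamma'$ maps isomorphically onto the group of rotations through an even number of steps. Since $\Gamma'$ is finite, so is~$\Lambda$. These rotations, together with~$a$, generate the stabilizer of the sides. Finally, the orbit of~$\row e$ under $\gen{a,t}$ contains both neighbors $\row t$ and~$\row{at}$ of~$\row e$. So $\gen{a,t}$ is transitive on~$\Omega$. It also contains the stabilizer of~$\row e$, so it is~$\Gamma$.
\end{proof}

\begin{proof}[\bf Proof of Case~\ref{Exceptional}]
Fix $t \in T$ and a large~$n$. Let $G = G_n$, and let $K$ be the kernel of~$\psi_n$. Since $\psi_n$ is injective on~$\Gamma'$, we have $[K,\Gamma] \subseteq K \cap \Gamma' = \{e\}$. So $K$ is central, and each of its elements acts on~$\Lambda$ either trivially or as the rotation through $\ell$~steps.

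\medskip
\emph{Subcase i. Assume $K \subseteq L$.} Then $\gen{\quot a}$ has index~$2$ in~$\quot G$, and does not contain~$\quot t$. Let $m = |\quot a|$. In~$\Gamma$, the element $a^m \in \Gamma' K$ acts as a rotation, so $m$ is even. The walk
\[ (a^{m-1}, t, a^{-(m-1)}, t^{-1}) \]
is a hamiltonian cycle in $\Cay(\quot G;S_n)$. Since $a^2$ is central, the product of its steps is $ata^{-1}t^{-1}$. The normal closure of this commutator is~$G'$, because $G = \gen{a,t}$. Every subgroup of the cyclic group~$G'$ is normal in~$G$, so the commutator generates~$G'$. Hence Lemma~\ref{FGL} applies.

\medskip
\emph{Subcase ii. Assume $K \not\subseteq L$.} Then $K$ induces the rotation through $\ell$~steps, and this rotation interchanges the sides. So $\ell$ is odd. Let $F$ be the $2$-factor of~$X_n$ formed by the $a$-edges. Its cycles correspond to the orbits of~$K$ on~$\Omega$. Thus there are $\ell$ of them, represented by $\ell$ consecutive rows $x_1,\ldots,x_\ell$ of~$\Lambda$.

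For $1 \le i \le (\ell-1)/2$, apply Proposition~\ref{Slide} to the edges $\{x_{2i-1},x_{2i}\}$ and $\{x_{2i},x_{2i+1}\}$, and place the resulting alterations from left to right. They lie in the interiors of finitely many row segments that do not depend on~$n$. Since $n$ is large, $\psi_n$ gives a copy of these segments in $(X_n,F)$. Each alteration merges three cycles into one, so together they produce a hamiltonian cycle in~$X_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDMP}
B.~Bedert, N.~Dragani\'c, A.~M\"uyesser, and M.~Pavez-Sign\'e:
The Lov\'asz conjecture holds for moderately dense Cayley graphs,
preprint, 2026, arXiv:2603.08675.

\bibitem{Brauer}
R.~Brauer:
On algebras which are connected with the semisimple continuous groups,
\emph{Ann. of Math.} 38 (1937) 857--872.

\bibitem{ChampetierGuirardel}
C.~Champetier and V.~Guirardel:
Limit groups as limits of free groups,
\emph{Israel J. Math.} 146 (2005) 1--75.

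\bibitem{CurranGallian}
S.~J.~Curran and J.~A.~Gallian:
Hamiltonian cycles and paths in Cayley graphs and digraphs---a survey,
\emph{Discrete Math.} 156 (1996) 1--18.

\bibitem{Durnberger1}
E.~Durnberger:
Connected Cayley graphs of semidirect products of cyclic groups of prime order by abelian groups are Hamiltonian,
\emph{Discrete Math.} 46 (1983) 55--68.

\bibitem{Durnberger2}
E.~Durnberger:
Every connected Cayley graph of a group with prime order commutator group has a Hamilton cycle,
in \emph{Cycles in Graphs (Burnaby, B.C., 1982)}, North-Holland, Amsterdam, 1985, pp.~75--80.

\bibitem{GhaderpourMorris}
E.~Ghaderpour and D.~W.~Morris:
Cayley graphs on nilpotent groups with cyclic commutator subgroup are hamiltonian,
\emph{Ars Math. Contemp.} 7 (2014) 55--72.

\bibitem{KeatingWitte}
K.~Keating and D.~Witte:
On Hamilton cycles in Cayley graphs with cyclic commutator subgroup,
in \emph{Cycles in Graphs (Burnaby, B.C., 1982)}, North-Holland, Amsterdam, 1985, pp.~89--102.

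\bibitem{LMM}
F.~Lehner, F.~Maghsoudi, and B.~Miraftab:
Cayley graphs of order $pqrs$ are hamiltonian,
preprint, 2026, arXiv:2607.14440.

\bibitem{LiMethuku}
B.~Li and A.~Methuku:
A nearly linear bound for the Lov\'asz conjecture,
preprint, 2026, arXiv:2609.38135.

\bibitem{MaZhao}
J.~Ma and Z.~Zhao:
Linear circumference in vertex-transitive graphs,
preprint, 2026, arXiv:2610.02053.

\bibitem{Marusic}
D.~Maru\v si\v c:
Hamiltonian circuits in Cayley graphs,
\emph{Discrete Math.} 46 (1983) 49--54.

\bibitem{MorrisPQ}
D.~W.~Morris:
Odd-order Cayley graphs with commutator subgroup of order $pq$ are hamiltonian,
\emph{Ars Math. Contemp.} 8 (2015) 1--28, arXiv:1205.0087.

\bibitem{Morris2p}
D.~W.~Morris:
Cayley graphs on groups with commutator subgroup of order $2p$ are hamiltonian,
\emph{Art Discrete Appl. Math.} 1 (2018), arXiv:1703.06377.

\bibitem{Rankin}
R.~A.~Rankin:
A campanological problem in group theory,
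\emph{Proc. Cambridge Philos. Soc.} 44 (1948) 17--25.

\bibitem{Wiegold}
J.~Wiegold:
Groups with boundedly finite classes of conjugate elements,
\emph{Proc. Roy. Soc. London Ser.~A} 238 (1957) 389--401.

\bibitem{Wilson}
R.~M.~Wilson:
Graph puzzles, homotopy, and the alternating group,
\emph{J. Combin. Theory Ser.~B} 16 (1974) 86--96.

\bibitem{WitteGallian}
D.~Witte and J.~A.~Gallian:
A survey: Hamiltonian cycles in Cayley graphs,
\emph{Discrete Math.} 51 (1984) 293--304.

\end{thebibliography}

\end{document}
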